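\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\ia{\mathfrak{a}}
\def\ib{\mathfrak{b}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hom}{Hom}

\title[Differential equations with holonomic coefficients]{Linear differential equations with holonomic coefficients and a question of Gol'dberg and Ostrovskii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M10, 34M03, 34M15, 34M30, 30D15}
\keywords{Entire function, linear differential equation, holonomic function, completely regular growth, differential Galois group}

\begin{document}

\begin{abstract}
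We show that an entire function with $\log M(r,f)=O(r^\sigma)$ which satisfies a linear differential equation with holonomic entire coefficients also satisfies one whose coefficients are holonomic and of order less than~$\sigma$. If the exponents of the coefficients at infinity are real, then every transcendental entire solution of finite order has completely regular growth with respect to a proximate order. For such coefficients the question of Gol'dberg and Ostrovskii thus has a positive answer.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $f$ be an entire function of finite positive order $\rho$ and let $\rho(r)$ be a proximate order of~$f$. One says that $f$ has \emph{completely regular growth} with respect to $\rho(r)$ if there is a function $h\not\equiv0$ such that
\[
\log|f(re^{i\theta})|=(h(\theta)+o(1))\,r^{\rho(r)}
\]
as $r\to\infty$, apart from exceptional disks. The radii of those disks which are centered in $|z|\leq r$ must add up to $o(r)$. The classical case is $\rho(r)\equiv\rho$. Our reference for this theory is~\cite{Levin}.

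A function is called \emph{holonomic} if it satisfies a non-trivial linear differential equation with polynomial coefficients. By results of Petrenko~\cite{Petrenko} and Steinmetz~\cite{Steinmetz}, a transcendental holonomic entire function has positive rational order and completely regular growth in the classical sense. Gol'dberg and Ostrovskii~\cite[Problem~16.2]{Havin} asked whether this regularity passes from the coefficients of an equation
\begin{equation}\label{eq}
a_nf^{(n)}+\ldots+a_1f'+a_0f=0,
\end{equation}
with $a_n=1$, to its transcendental entire solutions of finite order.

Bergweiler~\cite{Bergweiler} showed that in general it does not. He starts from a second order equation for a function $f$ of irregular growth and adds regular terms of larger order to the coefficients. These terms cancel in the equation and hide the irregularity. In the positive direction, Li~\cite{Li} solved a problem from~\cite{HITW} by proving that the answer is affirmative when the $a_j$ are exponential polynomials. He also treats coefficients which, after division by a common factor, have asymptotic Laurent--Puiseux expansions in sectors. For certain periodic coefficients the solutions of finite order are themselves exponential sums~\cite{LWW}.

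We consider the class of coefficients to which the theorem of Petrenko and Steinmetz applies. From now on $a_0,\dots,a_n$ are holonomic entire functions, with $a_n\not\equiv0$. They satisfy a common equation
\begin{equation}\label{common}
p_Nw^{(N)}+\ldots+p_1w'+p_0w=0
\end{equation}
with polynomial coefficients, and we fix one. At infinity, \eqref{common} has a basis of formal solutions
\begin{equation}\label{formal}
e^{q(z)}z^\alpha\sum_{l=0}^{N-1}\phi_l(z^{-1/p})(\log z)^l .
\end{equation}
Here $p$ is a positive integer, the $\phi_l$ are formal power series, and $q$ is a polynomial in $z^{1/p}$ without constant term. We call $q$ a \emph{determining factor} and $\alpha$ an \emph{exponent} belonging to~$q$. Let $\Gamma$ be the additive group generated by the determining factors. Degrees of its elements are taken with respect to~$z$.

Our main result says that coefficients whose order is as large as that of the solution can always be eliminated.

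\begin{theorem}\label{thm1}
Let $\sigma>0$ and let $f$ be an entire solution of~\eqref{eq} with $\log M(r,f)\leq O(r^\sigma)$. Then there are holonomic entire functions $b_0,\dots,b_m$ of order less than $\sigma$, with $b_m\not\equiv0$, such that
\[
b_mf^{(m)}+\ldots+b_1f'+b_0f=0 .
\]
If $\Gamma$ has no non-zero element of degree less than $\sigma$, then the $b_j$ can be chosen as polynomials, so that $f$ is holonomic.
\end{theorem}

For example, if the $a_j$ are polynomials in $z$, the Airy functions and their derivatives, then every entire solution of at most order $3/2$ and finite type is holonomic. If the $a_j$ are $E$-functions, then by a theorem of Andr\'e~\cite{Andre} we may choose~\eqref{common} with linear determining factors and rational exponents. Hence every entire solution of exponential type is holonomic.

Coefficients of smaller order cannot be eliminated in general. The entire function $f(z)=\sin(\pi z^2)/\sin\pi z$ satisfies
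\[
z(gf)''-(gf)'+4\pi^2z^3gf=0,\qquad g(z)=\sin\pi z .
\]
It is not holonomic, because $f^{(k)}$, as a rational function of the algebraically independent functions $z$, $e^{i\pi z}$ and $e^{i\pi z^2}$, has a pole of order $k+1$ along $e^{2i\pi z}=1$.

The prototype of Theorem~\ref{thm1} is Ritt's theorem~\cite{Ritt} that an entire quotient of exponential sums is an exponential sum. Certain quotients of $E$-functions were studied by means of indicators by Fischler and Rivoal~\cite{FR}. The main obstacle for holonomic coefficients is the Stokes phenomenon: their decomposition into exponential terms changes with the direction.

Our second result also covers the solutions which are not holonomic.

\begin{theorem}\label{thm2}
Suppose that any two exponents of~\eqref{common} which belong to the same determining factor have the same imaginary part. Then every transcendental entire solution $f$ of~\eqref{eq} of finite order $\rho$ satisfies $\rho>0$ and has completely regular growth with respect to a proximate order of the form
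\[
r^{\rho(r)}=r^\rho(\log r)^\beta .
\]
If no logarithms occur in~\eqref{formal}, then $\beta=0$.
\end{theorem}

The hypothesis holds if all exponents are real, and thus for exponential polynomials and for $E$-functions. It also holds if the $N$ determining factors are distinct. The case of rational exponents without logarithms is covered by Li's results. We have not been able to decide whether the hypothesis on the exponents can be omitted in Theorem~\ref{thm2}. No such hypothesis is needed in Theorem~\ref{thm1}.

\section{Proof of Theorem~\ref{thm1}}

We first eliminate the large exponentials from~\eqref{eq} in one direction at a time. Each of the resulting equations is invariant under a torus in the differential Galois group of~\eqref{common}. These are subtori of the exponential tori of Ramis. The equations obtained in different directions may be different, and we combine them by means of the following lemma. Its proof is modelled on the theorem of Fernando and Kac~\cite{Fernando,Kac} on elements of a Lie algebra which act locally finitely on a module.

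We write $\partial=d/dz$ and use Picard--Vessiot theory as presented in~\cite[Chapter~1]{PS}. The fixed field of a group $H$ acting on a field $K$ is denoted by~$K^H$.

\begin{lemma}\label{descent}
Let $K$ be a Picard--Vessiot extension of $\C(z)$ with Galois group~$G$. Let $(H_i)$ be a family of connected closed subgroups of $G$ and let $H$ be the group they generate. If a left ideal $\ia$ of $K[\partial]$ contains a non-zero element of $K^{H_i}[\partial]$ for every~$i$, then it contains a non-zero element of $K^H[\partial]$.
\end{lemma}

\begin{proof}
Put $D=K[\partial]$. The Lie algebra $\mathfrak g$ of $G$ acts on $K$ by derivations commuting with~$\partial$. An element of $K$ is fixed by a connected closed subgroup if and only if it is annihilated by the Lie algebra of that subgroup. Both $G$ and $\mathfrak g$ act on $D$ through the coefficients.

In this proof, ``ideal'' means non-zero left ideal of~$D$. An ideal has finite codimension over $K$ and a unique monic generator. It is stable under a subgroup of $G$ exactly when this generator is fixed. For a connected closed subgroup, this is equivalent to stability under its Lie algebra. Call an ideal \emph{good} if it contains an $H_i$-stable ideal for every~$i$. By hypothesis, $\ia$ is good.

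For an ideal $\ib$ put
\[
\ib^*=\{P\in\ib\colon \xi P\in\ib\text{ for all }\xi\in\mathfrak g\}.
\]
This is the kernel of the $D$-linear map $\ib\to\Hom_\C(\mathfrak g,D/\ib)$ which sends $P$ to $\xi\mapsto\xi P+\ib$. The target has finite dimension over $K$, so $\ib^*$ is an ideal. The operation $\ib\mapsto\ib^*$ preserves inclusions. It also commutes with the action of $G$, since $\gamma\mathfrak g\gamma^{-1}=\mathfrak g$ for $\gamma\in G$. Hence $\ib^*$ is good whenever $\ib$ is good.

We claim that, for every $i$, every good ideal $\ib$ contains a good $H_i$-stable ideal. Let $\mathfrak h$ be the Lie algebra of $H_i$ and put
\[
\ib_0=\ib,\qquad \ib_{k+1}=\{P\in\ib_k\colon \xi P\in\ib_k\text{ for all }\xi\in\mathfrak h\}.
\]
Since $\ib_{k+1}\supset\ib_k^*$, all $\ib_k$ are good ideals. Every $H_i$-stable ideal contained in $\ib$ is contained in all $\ib_k$, so their codimensions are bounded. Thus $\ib_{k+1}=\ib_k$ for some $k$, and this ideal is $H_i$-stable. This proves the claim.

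By~\cite[Section~7.5]{Humphreys}, $H$ is a finite product $H_{i_1}\cdots H_{i_\nu}$. Using the claim we choose good ideals $\ia=\ia_0\supset\ia_1\supset\ldots\supset\ia_\nu$ such that $\ia_k$ is stable under $H_{i_k}$. If $\gamma=\gamma_1\cdots\gamma_\nu$ with $\gamma_k\in H_{i_k}$, then
\[
\gamma\ia_\nu\subset\gamma_1\cdots\gamma_{\nu-1}\ia_{\nu-1}\subset\ldots\subset\ia_0 .
\]
Therefore $\bigcap_{\gamma\in H}\gamma^{-1}\ia$ contains $\ia_\nu$ and is an $H$-stable ideal. Its monic generator lies in $\ia\cap K^H[\partial]$.
\end{proof}

Next we note that in proving Theorem~\ref{thm1} we may assume that the determining factors are polynomials. Indeed, $f(z^p)$ satisfies an equation whose coefficients are linear combinations of the $a_j(z^p)$ over $\C[z]$, and their determining factors are among the polynomials $q(z^p)$. Suppose that the theorem is known for $f(z^p)$, with $p\sigma$ in place of~$\sigma$. After multiplication by a power of $z$, the resulting operator has the form $\sum_j c_j(z)(z\partial)^j$. Write $c_j(z)=\sum_{l=0}^{p-1}z^lc_{j,l}(z^p)$. Then $\sum_j p^jc_{j,l}\,(z\partial)^jf=0$ for each $l$, and at least one of these equations is non-trivial. The $c_{j,l}$ are holonomic entire functions of order less than $\sigma$, and they are polynomials if the $c_j$ are.

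So let the determining factors be polynomials. If $\Gamma=\{0\}$, then the $a_j$ are polynomials and there is nothing to prove. Otherwise let $\kappa_1>\ldots>\kappa_s\geq1$ be the degrees of the non-zero elements of~$\Gamma$, and put
\[
\kappa_0=\infty,\qquad \Gamma_j=\{q\in\Gamma\colon\deg q\leq\kappa_j\},\qquad \Gamma_{s+1}=\{0\}.
\]
For a direction $d$ we consider the nested intervals
\[
I_j=\Bigl[\theta_j,\theta_j+\frac{\pi}{\kappa_j}\Bigr],\qquad \theta_j=d-\frac{\pi}{2\kappa_j},\qquad 1\leq j\leq s.
\]

We recall what we need about multisummability, in the form given by Malgrange and Ramis~\cite{MR}; see also~\cite[Chapter~7]{PS}. All sectors are restricted to large~$|z|$. A holomorphic function is \emph{$\kappa$-flat} in the direction $\theta$ if it is $O(\exp(-c|z|^\kappa))$ for some $c>0$ in a sector around~$\theta$. It is $\infty$-flat if it vanishes. A \emph{$\kappa$-quasi-function} on a compact interval $I$ is a finite family of functions, holomorphic in open sectors whose directions cover $I$, whose differences are $\kappa$-flat in all directions where two sectors overlap. Statements about its growth or flatness refer to the members of the family. The relative Watson lemma says the following.

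\begin{lemma}\label{watson}
Let $1\leq\lambda<\kappa\leq\infty$ and let $I$ be a compact interval of length $\pi/\lambda$. A $\kappa$-quasi-function which is $\lambda$-flat on $I$ is $\kappa$-flat on~$I$.
\end{lemma}

Let $g$ be holomorphic in an open sector containing the directions in~$I_1$. A \emph{chain} for $g$ is a sequence $g_1=g,g_2,\dots,g_j$ in which $g_k$ is a $\kappa_{k-1}$-quasi-function on $I_k$ and, for $k\geq2$, the difference $g_k-g_{k-1}$ is $\kappa_{k-1}$-flat on $I_{k-1}$. Let $\A_j$ be the set of all $g$ which have a chain $g_1,\dots,g_j$ whose members are bounded by $\exp(O(|z|^{\kappa_j}))$. Chains can be added, multiplied and differentiated, so $\A_j$ is a differential ring.

Write~\eqref{common} as a system $Y'=AY$. It has a formal fundamental matrix $\widehat Fz^\Lambda e^Q$. Here $\widehat F$ is a formal Laurent series in $1/z$, the matrix $Q$ is diagonal with the determining factors as entries, and $\Lambda$ is a constant matrix commuting with~$Q$. The degrees of the non-zero differences of determining factors are among the $\kappa_j$. The multisummability of $\widehat F$ (see~\cite{Braaksma}, \cite{MR} or~\cite[Section~7.8]{PS}) therefore gives the next lemma, with $\Phi$ equal to the multisum of $\widehat F$ times~$z^\Lambda$.

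\begin{lemma}\label{multi}
For $d$ outside a discrete set, $Y'=AY$ has a fundamental matrix $\Phi e^Q$ in a sector around $I_1$ such that each entry of $\Phi$ has a chain $g_1,\dots,g_s$ whose members are bounded by a power of~$|z|$.
\end{lemma}

For $q\in\Gamma_j$ let $\omega$ be the coefficient of $z^{\kappa_j}$ in $q$ and put $\ell_j(q)=\re(\omega e^{i\kappa_j\theta_j})$. We call $d$ \emph{admissible} if Lemma~\ref{multi} applies and $\ell_j(q)\neq0$ for all $j$ and all $q\in\Gamma_j\setminus\Gamma_{j+1}$. This excludes only countably many directions.

Fix an admissible $d$. For $1\leq j\leq s+1$ let $R_j$ be the ring generated by $\C(z)$, the entries of $\Phi$ and the functions $e^q$ with $q\in\Gamma_j$. Since $\Phi'=A\Phi-\Phi Q'$, this is a differential ring. We have $R_{j+1}\subset R_j\subset\A_j$ for $j\leq s$.

We shall use the standard properties of the indicator $\limsup_{r\to\infty} r^{-\kappa}\log|g(re^{i\theta})|$ of a function $g$ bounded by $\exp(O(|z|^\kappa))$ in an open sector~\cite[Chapter~I]{Levin}. It is either identically $-\infty$, or finite and trigonometrically convex. It bounds the growth of $g$ locally uniformly, and it does not increase under differentiation. If it is non-positive and vanishes in one direction, then it vanishes identically.

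For $g\in\A_j$ let $h_g$ be the indicator of $g_j$ with respect to the order $\kappa_j$. The members of the family $g_j$ have the same indicator where their sectors overlap, because $\kappa_{j-1}>\kappa_j$.

\begin{lemma}\label{indicator}
Let $g\in\A_j$.
\begin{itemize}
\item[(i)] On $I_j$ the function $h_g$ does not depend on the chain. On $I_1$ it is the indicator of $g$ with respect to the order $\kappa_j$.
\item[(ii)] If $g\neq0$, then $h_g(\theta_j)+h_g(\theta_j+\pi/\kappa_j)\geq0$.
\item[(iii)] If $g\in R_{j+1}$ and $g\neq0$, then $h_g=0$ on $I_j$.
\end{itemize}
\end{lemma}

\begin{proof}
For the first claim in (i) it suffices to show that if $g=0$, then $g_k$ is $\kappa_{k-1}$-flat on $I_k$ for all $k\leq j$. This is clear for $k=1$. If it holds for $k-1$, then $g_k$ is $\kappa_{k-1}$-flat on $I_{k-1}$. With respect to the order $\kappa_{k-1}$, the members of $g_k$ have non-positive indicators. Such an indicator is negative throughout its sector if it is negative in one direction. Thus flatness spreads from $I_{k-1}$ to all of $I_k$. The second claim in (i) follows from the definition of a chain.

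Trigonometric convexity is a local property. Hence, in a neighborhood of $I_j$, the function $h_g$ is either identically $-\infty$, or finite and trigonometrically convex. In the second case the inequality in (ii) holds. In the first case $g_j$ is $\kappa_j$-flat on $I_j$, and thus $\kappa_{j-1}$-flat by Lemma~\ref{watson}. Then $g_{j-1}$ is $\kappa_{j-1}$-flat on $I_{j-1}$. Repeating this argument we arrive at $g_1=0$. This proves (ii).

If $g\in R_{j+1}$, then Lemma~\ref{multi} gives a chain for which $h_g\leq0$ in a neighborhood of~$I_j$. If $g\neq0$, then $h_g(\theta_j)=0$ by (ii), and (iii) follows.
\end{proof}

Let $q\in\Gamma_j$ and $0\neq g\in R_{j+1}$. By (iii), the indicator of $e^qg$ at $\theta_j$ equals $\ell_j(q)$. Since $d$ is admissible, these values are different for different classes of $q$ modulo $\Gamma_{j+1}$. In a finite sum of such terms from different classes, one term therefore dominates, and the sum is not zero. Applying this for $j=1,\dots,t-1$ we obtain
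\begin{equation}\label{grading}
R_1=\bigoplus_{q\in\Gamma/\Gamma_t}e^qR_t\qquad\text{for }1\leq t\leq s+1 .
\end{equation}

The next lemma is the elimination step.

\begin{lemma}\label{ore}
Let $f$ be as in Theorem~\ref{thm1} and let $\kappa_j\geq\sigma$. If $f$ is annihilated by a non-zero operator in $R_j[\partial]$, then it is annihilated by a non-zero operator in $R_{j+1}[\partial]$.
\end{lemma}

\begin{proof}
Put $D=R_{j+1}[\partial]$. We have $f\in\A_j$ and $h_f\leq\tau$ for some $\tau>0$. By Lemma~\ref{indicator}\,(iii),
\begin{equation}\label{mono}
h_{Pg}\leq h_g\qquad\text{for }P\in D\text{ and }g\in\A_j .
\end{equation}
Write the given operator as $\sum e^qL_q$, with $0\neq L_q\in D$ and with $q$ running through finitely many different classes of $\Gamma_j/\Gamma_{j+1}$. If there is only one term, we are done. Otherwise we divide by the factor $e^q$ for which $\ell_j(q)$ is largest. After a change of notation the equation becomes
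\begin{equation}\label{dom}
L_0f=-\sum_{q\neq0}e^qL_qf ,
\end{equation}
where $L_0\neq0$ and all $q$ in the sum satisfy $\ell_j(q)\leq-\delta$ for some $\delta>0$.

Let $0\neq P\in D$ and let $E$ be the quotient field of $R_{j+1}$. For $B\in E[\partial]$, the operator $e^{-q}Be^q$ arises from $B$ by replacing $\partial$ with $\partial+q'$. So it lies in $E[\partial]$. Consider the map which assigns to $B$ the classes of the operators $e^{-q}Be^qL_q$ modulo $E[\partial]P$, for all $q$ in the sum in~\eqref{dom}. It is $E$-linear and its target has finite dimension, so it has a non-trivial kernel. Clearing denominators from the left, we find $0\neq B\in D$ and $C_q\in D$ with
\[
Be^qL_q=e^qC_qP
\]
for all these $q$. The operator $P^*=BL_0\in D$ is not zero, and~\eqref{dom} gives
\[
P^*f=-\sum_{q\neq0}e^qC_qPf .
\]
By~\eqref{mono} it follows that $h_{P^*f}(\theta_j)\leq h_{Pf}(\theta_j)-\delta$.

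Starting from $P=1$ and iterating, we obtain $0\neq P\in D$ with $h_{Pf}(\theta_j)<-\tau$. But~\eqref{mono} also gives $h_{Pf}(\theta_j+\pi/\kappa_j)\leq\tau$. Hence $Pf=0$ by Lemma~\ref{indicator}\,(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $t$ be the least index with $\kappa_t<\sigma$, and put $t=s+1$ if there is none. Let $Y$ be a fundamental matrix of $Y'=AY$ near an ordinary point~$z_0$. Let $R$ be the ring of germs at $z_0$ generated by $\C(z)$, the entries of $Y$ and the functions $e^q$ with $q\in\Gamma$. It contains the~$a_j$. Its quotient field $K$ is a Picard--Vessiot extension of $\C(z)$, and we denote the Galois group by~$G$. The ring $R$ is stable under $\partial$ and~$G$. Each of its elements is holonomic and lies in a finite-dimensional $G$-stable $\C$-subspace of~$R$. Put
\[
\ia=\{P\in K[\partial]\colon Pf=0\}.
\]

For each admissible $d$ we choose a path from $z_0$ into the sector around $I_1$ which avoids the singular points of the system. Continuation along this path takes $Y$ to $\Phi e^QC$ with a constant invertible matrix~$C$. It thus identifies $R$ with $R_1$, and it does not change entire functions. We write $R_t(d)$ for the subring of $R$ corresponding to~$R_t$. Applying Lemma~\ref{ore} for $j=1,\dots,t-1$, we see that $\ia$ contains a non-zero operator with coefficients in $R_t(d)$.

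The group $\Gamma/\Gamma_t$ is finitely generated and torsion-free, so $\Hom(\Gamma/\Gamma_t,\C^*)$ is a torus. We let its element $\chi$ act on the summand $e^qR_t(d)$ in~\eqref{grading} as multiplication by $\chi(q)$. This defines a differential automorphism of $R$ over $\C(z)$, and we obtain a morphism of algebraic groups from the torus to~$G$. Its image $T_d$ is a connected closed subgroup which fixes $R_t(d)$ pointwise. A common eigenvector of $T_d$ in $R$ lies in a single summand of~\eqref{grading}.

Let $\M$ be the field of functions meromorphic in~$\C$. Then $K\M$ is a Picard--Vessiot extension of~$\M$. By restriction we regard its Galois group $G_0$ as a subgroup of~$G$. We have $K^{G_0}\subset\M$. Moreover, $\ia$ is $G_0$-stable because $f\in\M$. Hence Lemma~\ref{descent} applies to the groups $\gamma T_d\gamma^{-1}$, where $\gamma\in G_0$ and $d$ is admissible. Let $H$ be the group they generate and let
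\[
P=\sum_{k=0}^mu_k\partial^k,\qquad u_m=1,
\]
be the monic operator of least order in $\ia\cap K^H[\partial]$. Since $G_0$ normalizes $H$ and $P$ is unique, the $u_k$ are fixed by $G_0$ as well as by~$H$. In particular, $u_k\in\M$.

We now construct a suitable common denominator for the $u_k$. Choose $0\neq w\in R$ with $u_kw\in R$ for all $k$. Let $V\subset R$ be a finite-dimensional $G$-stable $\C$-subspace containing all $u_kw$. The space
\[
W=\{v\in V\colon u_kv\in V\text{ for all }k\}
\]
contains $w$ and is stable under $H$ and~$G_0$. Let $\Delta\neq0$ be the Wronskian of a basis of~$W$. Then $\Delta$ is a common eigenvector of $H$ and of~$G_0$. It is an $R$-linear combination of elements of $W$, so $u_k\Delta\in R$ for all~$k$. It follows that $\Delta'/\Delta\in\M$, and that for each admissible $d$ there is $q_d\in\Gamma$ with
\begin{equation}\label{homog}
u_k\Delta\in e^{q_d}R_t(d)\qquad\text{for }0\leq k\leq m .
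\end{equation}

The class of $q_d$ modulo $\Gamma_t$ does not depend on~$d$. To see this, let $d$ and $d'$ be admissible directions with $|d-d'|<\pi/\kappa_1$. Since $\Delta'/\Delta\in\M$, any two branches of $\Delta$ differ by a constant factor. On the overlap of the two sectors we therefore have
\[
g\,e^{q_d-q_{d'}}=\tilde g ,
\]
where $g$ and $\tilde g$ are non-zero elements of the rings $R_t$ belonging to $d$ and $d'$. Suppose that $q_d-q_{d'}$ has degree $\kappa_j$ with $j<t$, and let $\omega\neq0$ be its leading coefficient. By Lemma~\ref{indicator}\,(i) and~(iii), the indicators of $g$ and $\tilde g$ with respect to the order $\kappa_j$ vanish. Then $\re(\omega e^{i\kappa_j\theta})=0$ on an interval, which is impossible. Since the admissible directions are dense, \eqref{homog} holds for all of them with the same polynomial $q_d=q$.

It remains to remove the finite singularities. There is a finite set $\Sigma$ such that all $u_k\Delta$ continue holomorphically along every path in $\C\setminus\Sigma$. Let $\psi$ be the sum of the principal parts of $\Delta'/\Delta$ at the points of $\Sigma$, and put
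\[
v=\Delta\exp\Bigl(-q-\int\psi\,dz\Bigr).
\]
Then $v'/v$ is holomorphic at the points of~$\Sigma$. So $v$ continues holomorphically along every path in $\C$ and is entire. The functions $u_kv$ are holonomic and meromorphic in $\C$, with poles only in~$\Sigma$. For a suitable polynomial $\Pi\neq0$, the functions $b_k=\Pi u_kv$ are thus holonomic and entire. They satisfy $b_m\not\equiv0$ and $\sum b_kf^{(k)}=0$.

Since $\psi(z)=O(1/z)$ at infinity, $\exp(-\int\psi\,dz)$ is bounded by a power of $|z|$ in each sector. By~\eqref{homog}, in the sector belonging to $d$ the $b_k$ are bounded by $\exp(O(|z|^{\kappa_t}))$ if $t\leq s$, and by a power of $|z|$ if $t=s+1$. Finitely many of these sectors cover a neighborhood of infinity. Hence the $b_k$ have order at most $\kappa_t<\sigma$ in the first case, and they are polynomials in the second.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

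As in~\cite{Li}, we determine the growth of $f$ on almost every ray and then apply a theorem of Levin. In place of asymptotic expansions for the solutions of an auxiliary equation, we use the following theorem of Perron type~\cite[Chapter~X, \S~11]{Hartman} on successively smaller scales.

\begin{lemma}\label{perron}
Let $B$ be a constant matrix and let $y\colon[x_0,\infty)\to\C^l\setminus\{0\}$ be a $C^1$-function satisfying $y'=By+o(\|y\|)$ as $x\to\infty$. Then the limit
\[
\eta=\lim_{x\to\infty}\frac{\log\|y(x)\|}{x}
\]
exists and is the real part of an eigenvalue of~$B$. The distance from $y(x)$ to the sum of the generalized eigenspaces for the eigenvalues with real part $\eta$ is $o(\|y(x)\|)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $f$ had order $0$, then Theorem~\ref{thm1} with small $\sigma$ would show that $f$ is holonomic. Since $f$ is transcendental, this is impossible. Thus $\rho>0$, and we fix $\varepsilon\in(0,\rho)$.

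In a small sector around any direction, \eqref{common} has a basis of solutions asymptotic to the formal solutions~\eqref{formal}; see~\cite[Theorem~19.1]{Wasow}. By the hypothesis on the exponents, a non-zero formal solution with a given determining factor has a single term of largest modulus. Hence finitely many directions divide the circle into open arcs with the following property. For each arc and each $j$ with $a_j\not\equiv0$ we have
\begin{equation}\label{lead}
z^{-j}a_j(z)\sim c_je^{q_j(z)}z^{\alpha_j}(\log r)^{\beta_j}\qquad\text{as }r\to\infty,
\end{equation}
for $z=re^{i\theta}$ and every $\theta$ in the arc. Here $c_j\neq0$, $q_j$, $\alpha_j$ and $\beta_j$ depend only on the arc and on~$j$. Moreover, one of the $q_j$, say $q$, dominates: if $q_j\neq q$, then $e^{q_j-q}$ tends to $0$ faster than any power of $r$ on these rays.

Fix an arc and put $J=\{j\colon q_j=q\}$ and $m=\max J$. We divide the equation by the right side of~\eqref{lead} for $j=m$. Keeping the notation, we then have $c_m=1$ and $\alpha_m=\beta_m=0$, and $\alpha_j$ is real for all $j\in J$.

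By Gundersen's estimate~\cite[Corollary~1]{Gundersen}, for almost every $\theta$ the function $f$ has no zeros far out on the ray $\arg z=\theta$, and
\begin{equation}\label{logder}
|f^{(j)}(z)/f(z)|\leq r^{O(1)}\qquad\text{for }1\leq j\leq n
\end{equation}
on this ray. Take such a $\theta$ in our arc and put $f_j=z^jf^{(j)}$ and $v_j=r^{\alpha_j}(\log r)^{\beta_j}$. Then~\eqref{eq} yields
\begin{equation}\label{reduced}
\sum_{j\in J}\bigl(c_je^{i\alpha_j\theta}+o(1)\bigr)v_jf_j=o(|f|).
\end{equation}
In particular, $m\geq1$.

We call $r^\alpha(\log r)^\beta$ with real $\alpha$ and $\beta$ a \emph{monomial}, and we order monomials by their growth, writing $\preceq$ and~$\prec$. There are monomials
\[
r^\varepsilon=\mu_0\preceq\mu_1\preceq\ldots\preceq\mu_m ,
\]
independent of $\theta$, such that $w_0=1$ and $w_j=\mu_1\cdots\mu_j$ have the following properties:
\begin{itemize}
\item[(a)] $v_jw_j\preceq w_m$ for all $j\in J$;
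\item[(b)] if $0\leq k<m$ and $\mu_k\prec\mu_{k+1}$, then $k\in J$ and $v_kw_k=w_m$.
\end{itemize}
They come from the Newton polygon. Starting with $l=m$, let $\mu$ be the largest among $r^\varepsilon$ and the monomials $(v_j/v_l)^{1/(l-j)}$ with $j\in J$ and $j<l$. If $\mu=r^\varepsilon$, put $\mu_1=\ldots=\mu_l=\mu$ and stop. Otherwise let $k$ be the least $j$ for which the maximum is attained, and put $\mu_{k+1}=\ldots=\mu_l=\mu$. Then continue with $l=k$, unless $k=0$.

Put $y_j=f_j/w_j$. Since $zf_j'=f_{j+1}+jf_j$, we have
\begin{equation}\label{system}
r\frac{dy_j}{dr}=\mu_{j+1}y_{j+1}+O(|y_j|)\qquad\text{for }0\leq j<m .
\end{equation}
Let $\gamma_j=c_je^{i\alpha_j\theta}$ if $j\in J$ and $v_jw_j=w_m$, and let $\gamma_j=0$ otherwise. By~\eqref{reduced} and~(a), the statement
\begin{equation}\label{star}
\gamma_l\neq0\quad\text{and}\quad\sum_{j=0}^l\gamma_jy_j=o\Bigl(\max_{j\leq l}|y_j|\Bigr)
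\end{equation}
holds for $l=m$.

Suppose that~\eqref{star} holds for some $l\geq1$, and put $y=(y_0,\dots,y_{l-1})$. Then
\begin{equation}\label{last}
y_l=-\frac1{\gamma_l}\sum_{j<l}\gamma_jy_j+o(\|y\|),
\end{equation}
and~\eqref{logder} gives $\log\|y\|=\log|f|+O(\log r)$. If $\mu_l=r^\varepsilon$, then~\eqref{system} and~\eqref{last} show that $r\|dy/dr\|=O(r^\varepsilon\|y\|)$. Hence
\begin{equation}\label{alt1}
\log|f(re^{i\theta})|=O(r^\varepsilon).
\end{equation}

Otherwise we have $\mu_l=r^\lambda(\log r)^\beta$ with $\lambda\geq\varepsilon$, and there is $k\geq 0$ with $\mu_k\prec\mu_{k+1}=\ldots=\mu_l$. By~(b), $\gamma_k\neq0$. In the variable $x=\int\mu_l\,dr/r\sim\mu_l/\lambda$ we obtain $dy/dx=By+o(\|y\|)$, where
\[
(By)_j=
\begin{cases}
0&\text{if }j<k,\\
y_{j+1}&\text{if }k\leq j<l-1,\\
-\gamma_l^{-1}\sum_{\nu<l}\gamma_\nu y_\nu&\text{if }j=l-1 .
\end{cases}
\]
The eigenvalues of $B$ are $0$, with multiplicity $k$, and the roots of $\sum_{j=k}^l\gamma_jX^{j-k}$, which are not zero. The generalized eigenspace for $0$ is
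\[
\ker B=\Bigl\{y\colon y_{k+1}=\ldots=y_{l-1}=0,\ \sum_{j\leq k}\gamma_jy_j=0\Bigr\}.
\]
The number $\alpha_j+j\lambda$ is the same for all $j$ with $k\leq j\leq l$ and $\gamma_j\neq0$. Hence the non-zero eigenvalues have the form $\xi e^{i\lambda\theta}$, with $\xi$ independent of~$\theta$. After excluding finitely many $\theta$, we may assume that none of them is purely imaginary.

We apply Lemma~\ref{perron}. If $\eta\neq0$, then
\begin{equation}\label{alt2}
\log|f(re^{i\theta})|\sim\frac{\eta}{\lambda}\,r^\lambda(\log r)^\beta .
\end{equation}
If $\eta=0$, then $k\geq1$ and the distance from $y$ to $\ker B$ is $o(\|y\|)$. This implies that $\|y\|=O(\max_{j\leq k}|y_j|)$ and that~\eqref{star} holds with $k$ in place of~$l$. Since $k<l$, we reach~\eqref{alt1} or~\eqref{alt2} after finitely many steps.

Thus there is a dense set $\Theta$ of directions in each of which~\eqref{alt1} or~\eqref{alt2} holds, and the monomials in~\eqref{alt2} belong to a finite set. Let $V(r)=r^\lambda(\log r)^\beta$ be the largest monomial which occurs in~\eqref{alt2} for some $\theta\in\Theta$. If none occurs, put $V(r)=r^\varepsilon$.

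We divide the plane by rays from $\Theta$ into finitely many sectors of small opening. In each of them we apply the Phragm\'en--Lindel\"of theorem to $f(z)\exp(-Cz^\lambda(\log z)^\beta)$, with a suitable complex constant~$C$. Since $f$ has finite order, this gives
\[
\log M(r,f)=O(V(r)).
\]
As $\varepsilon<\rho$, it follows that~\eqref{alt2} does occur. So $\log|f(re^{i\theta})|/V(r)$ has a finite limit for every $\theta\in\Theta$, and this limit is not always zero. A function with $\log M(r,f)=o(V(r))$ has indicator zero with respect to~$V$. Hence $f$ has finite positive type with respect to $V$, so that $\lambda=\rho$ and $V(r)=r^{\rho(r)}$ defines a proximate order of~$f$.

We have shown that $f$ has completely regular growth on a dense set of rays. By~\cite[Chapter~III]{Levin} it then has completely regular growth in the plane. Finally, if~\eqref{formal} contains no logarithms, then all $\beta_j$ vanish, and so does~$\beta$.
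\end{proof}

\begin{rem}
Once $\rho>0$ is known, the proof uses only the leading terms~\eqref{lead} of the coefficients. Without the hypothesis on the exponents, the constants $c_j$ have to be replaced by trigonometric polynomials in $\log r$. The matrix $B$ is then no longer constant, and Lemma~\ref{perron} does not apply.
\end{rem}

\end{document}
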